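\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{question}[subsubsection]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
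\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{$p$-curvature and the summands of Gauss--Manin connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$-curvature conjecture is known for Gauss--Manin connections, but is open for their direct summands. We prove a reciprocity law of Shimura--Taniyama type, valid for every smooth projective family, which describes how the crystalline Frobenius permutes the summands as the prime varies. Under a condition on Hodge numbers, and with no restriction on trace fields, we deduce the conjecture for the unitary part of a Gauss--Manin connection. The condition holds if every non-unitary irreducible summand has a local monodromy of infinite order or with distinct eigenvalues. If moreover the unitary summands have distinct numerical invariants, the conjecture follows for all summands.

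The proofs use companions and Hecke characters as a substitute for the Hodge conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $K\subset\Qb\subset\C$ be a number field, $S$ a smooth geometrically connected curve over $K$, and $f:X\to S$ a smooth projective morphism with geometrically connected fibers. Fix $n\geq 0$, and let $\sH=R^nf_*\Omega^\bullet_{X/S}$, with its Gauss--Manin connection and Hodge filtration. The Grothendieck--Katz conjecture predicts that a flat bundle whose $p$-curvature vanishes for almost all $p$ has finite monodromy. (By the Lefschetz theorem, nothing is lost in working over a curve.) Katz proved this for $\sH$ in \cite{Katz72}, and Lam and Litt have carried his argument over to non-abelian cohomology \cite{LL26}.

Both proofs end by playing an invariant metric against an integral structure. A direct summand of $\sH_\C$ need not have an integral structure, and for such summands the conjecture is open; see \cite[\S1]{EG26}. One would like to show that all Galois conjugates of the summand are unitary. Katz's formula says this only of its preimages under the crystalline Frobenii. The projectors onto the summands are not known to be algebraic cycles, so there is no evident relation between the Frobenii at different primes. In this paper we establish such a relation, and use it to prove new cases of the conjecture.

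\subsection{Main results (applications)}
By Deligne's semisimplicity theorem, after enlarging $K$ we may write
\[
\sH=\bigoplus_{e\in\Sigma}\sH_e,\qquad \sH_e\simeq\sV_e^{\oplus m(e)},
\]
where the flat bundles $\sV_e$ are absolutely irreducible and pairwise non-isomorphic. We call the $\sH_e$, or their indices $e$, the \emph{components} of $\sH$, and put $r(e)=\rk\sV_e$. A component is \emph{unitary} if its monodromy is. The decomposition respects the Hodge filtration. For a filtered vector space or bundle $W$, set $h(W)=\sum_i i\cdot\rk\gr^iW$, and call $h(W)/\rk W$ the \emph{slope} of $W$. We write $h(e)=h(\sH_e)$.

\begin{definition}
The \emph{type} of $e$ consists of the integers $r(e),m(e),h(e)$ and the conjugacy classes of the local monodromies of $\sV_e$ at the punctures of $S$.

If these local monodromies have finite order, then $\sH_e$ and its Hodge filtration extend over the punctures after a ramified cover, and the local monodromies act on the fibers there. We say $e$ is \emph{balanced} if its local monodromies have finite order and each of their eigenspaces has the same slope as $\sH_e$.
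\end{definition}

Our first theorem is subject to the following condition:
\begin{equation}\tag{$*$}\label{star}
\text{no balanced non-unitary component has the same type as a unitary component.}
\end{equation}
By Lemma \ref{lem:hodge}, a component $e$ cannot violate \eqref{star} if any one of the following holds:
\begin{enumerate}
\item[(a)] some local monodromy of $\sV_e$ has infinite order;
\item[(b)] some local monodromy of $\sV_e$ has distinct eigenvalues;
\item[(c)] $r(e)$ does not divide $h(e)$.
\end{enumerate}

\begin{thmx}\label{thm:A}
Assume \eqref{star}, and let $\mathscr U\subset\sH$ be the sum of all unitary components of a given type. Suppose the $p$-curvature of $\mathscr U$ vanishes at all places above a set of primes of upper density greater than $1-1/|\Sigma|$. Then $\mathscr U$ has finite monodromy.
\end{thmx}

\begin{corollary}\label{cor:main}
Assume \eqref{star}.
\begin{enumerate}
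\item The Grothendieck--Katz conjecture holds for the maximal unitary summand of $\sH$.
\item If the unitary components have pairwise distinct types, it holds for every subquotient of $\sH$.
\end{enumerate}
\end{corollary}

The second theorem replaces \eqref{star} by an arithmetic condition. Say that a flat bundle on $S$ is \emph{globally bounded} if at some point of $S(\Qb)$, in an algebraic local coordinate $t$ and trivialization, it has a fundamental solution matrix over $R[[t]]$ for a finitely generated ring $R\subset\Qb$. By Eisenstein's theorem, this holds when the monodromy is finite. The converse is a special case of the conjectures of \cite{LL25}.

\begin{thmx}\label{thm:B}
Let $\Sigma'\subset\Sigma$ be the set of components with given values of $r$ and $m$. Suppose there is a prime which is inert in the trace field of the monodromy of $\sV_e$ for every $e\in\Sigma'$.
\begin{enumerate}
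\item If $e\in\Sigma'$ and $\sV_e$ is globally bounded, then $\sV_e$ has finite monodromy.
\item The Grothendieck--Katz conjecture holds for the sum of the unitary components in $\Sigma'$.
\end{enumerate}
\end{thmx}

\begin{remark}
These results fall short of the conjecture for an arbitrary summand. We cannot remove \eqref{star} from Theorem \ref{thm:A}, and its proof cannot tell apart two unitary components of the same type.
\end{remark}

\subsection{Main structural result}
For almost every place $v$ of $K$, the crystalline Frobenius induces a permutation $\varphi_v$ of $\Sigma$; see Proposition \ref{prop:comparison}. Let $\Gamma=\Gal(\Qb/\Q)$. An embedding $\iota:\Qb\to\Qb_p$ determines a decomposition group in $\Gamma$, and we write $\Fr_\iota$ for any arithmetic Frobenius element in it. The following theorem needs no hypothesis on $f$.

\begin{thmx}[Reciprocity law]\label{thm:C}
After enlarging $K$, there exist a finite set $\Omega$ with a continuous $\Gamma$-action and a bijection $c:\Omega\to\Sigma$ with the following properties.
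\begin{enumerate}
\item If $T\subset\Omega$ is a $\Gamma$-orbit and all components in $c(T)$ are unitary, then they all have finite monodromy.
\item For almost all $p$ and every $\iota:\Qb\to\Qb_p$, inducing a place $v$ of $K$, there is a bijection $\beta_\iota:\Omega\to\Sigma$ such that for all $a\in\Omega$:
\begin{enumerate}
\item $\varphi_v(\beta_\iota(a))=\beta_\iota(\Fr_\iota a)$;
\item $\beta_\iota(a)$ and $c(a)$ have the same invariants $r$, $m$ and $h$;
\item if $c(a)$ is unitary, then $\beta_\iota(a)$ is balanced and has the same type as $c(a)$.
\end{enumerate}
\end{enumerate}
\end{thmx}

The model is a CM abelian variety, where Frobenius permutes the eigenlines in $H^1_{\dR}$ as the Artin symbol permutes the embeddings of the CM field. We explain how Theorem \ref{thm:C} enters Katz's argument, of which \cite[\S1.2]{LL26} gives an account.

\emph{Step 1. (One prime at a time)} By Katz's formula, the $p$-curvature of $\sH_{\varphi_v(e)}$ vanishes at $v$ exactly when $e$ is unitary. By $p$-adic Hodge theory, $\varphi_v$ is the action of Frobenius on the coefficients of $R^nf_*\Qb_p$.

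\emph{Step 2. (Comparing primes)} We fix an auxiliary split place $w$, and let $\Omega$ be the set of Frobenius trace functions of the components modulo $w$. This set labels the components of $R^nf_*\Qb_p$ for all $p$ at once. The determinant of a component, or of an eigenspace of its local monodromy, is an algebraic Hecke character. Its Hodge--Tate weight at $v$ is therefore the valuation of a Frobenius eigenvalue at $w$, and does not depend on $p$. Condition \eqref{star} ensures that these weights detect unitarity.

\emph{Step 3. (Finiteness)} We do not identify the Galois action on $\Omega$ with the one on Betti summands. Instead we apply Kronecker's theorem to the Frobenius eigenvalues modulo $w$.

\subsection{Questions}
\begin{question}
If $c(a)$ is unitary, must $\beta_\iota(a)$ be unitary? Can one even take $\beta_\iota=c$?
\end{question}
The first statement is a case of the expected independence of $p$ of Hodge--Tate weights, and would remove \eqref{star}. The second is what the Hodge conjecture suggests. By the proof of Theorem \ref{thm:A}, it would give the Grothendieck--Katz conjecture for all summands.

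\subsection{Related works}
Katz treated summands cut out by a finite group of automorphisms in \cite{Katz72}, and rigid local systems on $\mathbb P^1$ in \cite{Katz96}. Andr\'e \cite{Andre} treated general summands, assuming that a motivic Galois group is connected.

The closest work is that of Esnault and Groechenig. In \cite{EG20} they show that rigid connections with vanishing $p$-curvatures are unitary, using primes at which Frobenius fixes the connection; we borrow this argument in proving Corollary \ref{cor:main}. In \cite{EG26} they match the crystalline Frobenius with the Frobenius on Betti coefficients for \emph{privileged} local systems. These are singled out by their local monodromy and a cohomological invariant, and so have cyclotomic traces. They deduce the conjecture for them, and for summands of Gauss--Manin connections privileged among the other summands. The plan of matching the two Frobenii is theirs. What we add is the use of Hecke characters, which applies to arbitrary trace fields.

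Step 3 is the argument by which Koshikawa \cite{Koshikawa} proves isotriviality of $F$-isocrystals all of whose $p$-adic companions are unit-root.

\subsection{Outline}
In \S\ref{sec:components} we compare the realizations of the components. In \S\ref{sec:katz} we prove Katz's formula for them. In \S\ref{sec:companions} we construct $\Omega$ and prove the finiteness criterion. Theorem \ref{thm:C} is proved in \S\ref{sec:reciprocity}, and the applications in \S\ref{sec:finiteness}.

\section{Components and their realizations}\label{sec:components}
In this section we fix notation and define the permutations $\varphi_v$.

\subsection{Hodge theory}
Let $A_B$ be the endomorphism algebra of the local system $R^nf_*\Q$, let $L$ be its center, and let $A$ be the algebra of horizontal endomorphisms of $\sH$. Then $A\otimes_K\C=A_B\otimes\C$ is semisimple \cite[4.2.6]{HodgeII}. We identify $\Sigma$ with the set of primitive central idempotents of $A$, so that $\sH_e=e\sH$ and $eA\simeq M_{m(e)}(K)$. The field factors of $L$ are the trace fields of the $\sV_e$, one for each Galois orbit of monodromy representations. Let $\theta_e$ be the Higgs field on $\gr\sH_e$.

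\begin{lemma}\label{lem:hodge}
Each $e\in\Sigma$ preserves the Hodge filtration. Moreover:
\begin{enumerate}
\item $e$ is unitary if and only if $\theta_e=0$. In that case $r(e)\mid h(e)$, and the local monodromies of $\sV_e$ have finite order.
\item If $e$ is balanced and some local monodromy of $\sV_e$ has distinct eigenvalues, then $e$ is unitary.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[1.13]{Deligne87}, $\sV_{e,\C}$ underlies a polarizable complex variation of Hodge structure, unique up to shift, and $\sH_\C=\bigoplus\sV_{e,\C}\otimes M_e$ as variations, with $M_e$ constant. A unitary flat bundle is a variation with a single Hodge type. So $e$ is unitary if and only if $\sV_{e,\C}$ has a single Hodge type, which by irreducibility is equivalent to $\theta_e=0$. We have $h(e)=m(e)h(\sV_{e,\C})+r(e)h(M_e)$, which gives the divisibility. A unitary quasi-unipotent matrix has finite order, and (1) follows.

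In (2) the eigenspaces have the form $V_i\otimes M_e$, where the $V_i$ are lines splitting the filtered fiber of $\sV_{e,\C}$. If their slopes agree, then $\sV_{e,\C}$ has a single Hodge type.
\end{proof}

\subsection{Conventions}\label{ss:conventions}
We are free to enlarge $K$ and to shrink $S$. Fix $s\in S(K)$; for Theorem \ref{thm:B}(1), take the point given by the hypothesis. We assume that $S$ is affine, with an \'etale coordinate $t$ vanishing at $s$, and that each $\sH_e$ has a basis adapted to its Hodge filtration.

Fix a geometrically connected Galois \'etale cover $S'\to S$, with group $\Delta$, on which $R^nf_*\Q$ has connected algebraic monodromy group and unipotent local monodromies. Let $\overline S{}'$ be its smooth compactification. We assume that $K/\Q$ is Galois, that $K$ contains the $|\Delta|$-th roots of unity, and that $\Delta$ and the points of $\overline S{}'\setminus S'$ are defined over $K$.

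\subsection{$p$-adic comparison}
For $\lambda\in\Hom(L,\Qb_p)$, let $\bH_\lambda$ be the $\lambda$-eigenspace of $L$ in $R^nf_*\Qb_p$ on $S_{\Qb}$. These are the isotypic components of that sheaf.

Let $\tau:K\to\Qb_p$ induce the place $v$. For a de Rham $\Qb_p$-representation of the Galois group of $K_v$, write $D_\tau$ for the $\tau$-part of $D_{\dR}$. We use the same notation for local systems. Recall from \cite[Theorems 1.3 and 3.9]{LiuZhu} that a $p$-adic local system on a connected smooth rigid variety is de Rham if one stalk is. It then has an associated filtered flat bundle $D_{\dR}$, compatibly with pullback. For $R^nf_*\Q_p$ this bundle is $\sH^{\mathrm{an}}$ \cite[Theorem 8.8]{Scholze}.

\begin{proposition}\label{prop:comparison}
After enlarging $K$, the group $G_K=\Gal(\Qb/K)$ acts trivially on $L\otimes\Q_p$ for all $p$, so that each $\bH_\lambda$ is a sheaf on $S$. For each place $v\mid p$ there is a bijection $\Sigma\to\Hom(L,K_v)$, $e\mapsto\lambda_{v,e}$, with the following properties.
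\begin{enumerate}
\item If $\tau$ induces $v$ and $\lambda=\tau\circ\lambda_{v,e}$, then $D_\tau(\bH_\lambda)=\sH_e^{\mathrm{an}}\otimes_\tau\Qb_p$. On $S_{\Qb}$, the sheaf $\bH_\lambda$ is a sum of $m(e)$ copies of an irreducible sheaf of rank $r(e)$.
\item Suppose $v$ is unramified and $X_s$ has good reduction at $v$. Conjugation by the crystalline Frobenius of $X_s$ preserves $A\otimes K_v$, and so induces a permutation $\varphi_v$ of $\Sigma$. It satisfies $\lambda_{v,\varphi_v(e)}=\sigma\circ\lambda_{v,e}$, where $\sigma$ is the arithmetic Frobenius of $K_v/\Q_p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $d=\dim X_s$, and let $Y$ be a smooth projective compactification of $X\times_SX$. By the theorem of the fixed part \cite[4.1.1]{HodgeII}, $A_B$ and $A$ are the images of
\[
H^{2d}(Y)(d)\to H^{2d}(X_s\times X_s)(d)\to\End H^n(X_s)
\]
in Betti and de Rham cohomology respectively. The de Rham comparison isomorphism is functorial and multiplicative. Hence $A_B\otimes\Q_p$ is a $G_K$-stable subalgebra of $\End H^n(X_{s,\Qb},\Q_p)$, and $D_{\dR}(A_B\otimes\Q_p)=A\otimes K_v$. The same holds for the centers. At places of good reduction the comparison comes from the crystalline one \cite[Theorem 1.1]{BMS}.

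The action of $G_K$ on the \'etale algebra $L\otimes\Q_p$ has image of order at most $|\Sigma|!$. It is unramified wherever $X_s$ has good reduction: away from $p$ by smooth proper base change, and above $p$ because it is crystalline with finite image. By Hermite's theorem, one finite extension of $K$ trivializes it for all $p$.

We now have $L\otimes_\Q K_v=D_{\dR}(L\otimes\Q_p)=K_v^\Sigma$. Let $\lambda_{v,e}$ be the $e$-th coordinate of this isomorphism. Taking eigenspaces gives the first claim of (1) at $s$, and hence everywhere, as the action of $L$ is horizontal. Comparing the dimensions of the corresponding factors of $A_B\otimes\Qb_p$ and $A$ gives the second. In (2), Frobenius acts on $L\otimes K_v$ as $1\otimes\sigma$. Apply it to the identity $(x\otimes1)e=(1\otimes\lambda_{v,e}(x))e$, for $x\in L$.
\end{proof}

\section{Katz's formula for components}\label{sec:katz}
In this section we read off the $p$-curvature of a component from $\varphi_v$.

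\subsection{Good places}
For each unitary $e$ the Hodge filtration of $\sH_e$ is horizontal. By semisimplicity we may split it by projectors $\pi_{e,i}\in eA$. Spread out these projectors, the idempotents $e$, the morphism $f$ and the data of \S\ref{ss:conventions}. Call a place $v\mid p$ \emph{good} if:
\begin{itemize}
\item all these data extend over $\mathcal O_v$, with $f$ smooth and projective and with locally free Hodge cohomology;
\item $S$ and $S'$ are complements of \'etale divisors in smooth projective curves over $\mathcal O_v$;
\item $p>n+1$, $p\nmid|\Delta|$, and $p$ is unramified in $K$;
\item every non-zero $\theta_e$ is non-zero modulo $v$.
\end{itemize}
Almost all places are good.

Fix a good place $v$. Let $\widehat R$ be the $p$-adic completion of the coordinate ring of $S$ over $\mathcal O_v$, and $F$ its Frobenius lift with $F(t)=t^p$. Let $H=\bigoplus H_e$ be the $\widehat R$-module given by $\sH$. The crystalline Frobenius is a horizontal map $\Phi:F^*H\to H$. It is \emph{strongly divisible} \cite[Theorem 6.2]{Faltings}: if $(x_j)$ is a basis adapted to the Hodge filtration, with $x_j$ in degree $i_j$, then the elements
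\begin{equation}\label{eq:basis}
y_j=p^{-i_j}\Phi(F^*x_j)
\end{equation}
form a basis of $H$.

Horizontal maps are determined by their values at $s$. So by Proposition \ref{prop:comparison}(2), conjugation by $\Phi$ preserves $A\otimes K_v$ and takes $e$ to $\varphi_v(e)$. Thus \eqref{eq:basis} turns an adapted basis of $H_e$ into a basis of $H_{\varphi_v(e)}$.

\subsection{The formula}
The first part of the following lemma is \cite[Theorem 3.2]{Katz72}, restricted to a component.

\begin{lemma}\label{lem:katz}
Let $v$ be good and $e\in\Sigma$.
\begin{enumerate}
\item The $p$-curvature of $\sH_{\varphi_v(e)}$ vanishes at $v$ if and only if $e$ is unitary.
\item If $e$ is unitary, put $u_e=\sum_ip^{-i}\pi_{e,i}$. Then $\Phi\circ F^*u_e:F^*H_e\to H_{\varphi_v(e)}$ is a horizontal isomorphism.
\item If $H_{\varphi_v(e)}\otimes\mathcal O_v[[t]]$ has a horizontal basis, then $e$ is unitary and $H_e\otimes\mathcal O_v[[t]]$ has a horizontal basis.
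\end{enumerate}
\end{lemma}
\begin{proof}
Let $(x_j)$ be an adapted basis of $H_e$, and write $\nabla x_j=\sum_ka_{kj}x_k\,dt$. By Griffiths transversality, $a_{kj}=0$ unless $i_k\geq i_j-1$. Since $\Phi$ is horizontal,
\[
\nabla y_j=\sum_kp^{1+i_k-i_j}\,t^{p-1}F(a_{kj})\,y_k\,dt.
\]
Modulo $p$, the connection matrix of $H_{\varphi_v(e)}$ is thus $t^{p-1}B\,dt$, where $B$ is the Frobenius twist of the matrix of $\theta_e$. We have $\partial_tB=0$ and $B^{n+1}=0$. By Jacobson's formula the $p$-curvature is
\[
(\partial_t+t^{p-1}B)^p=t^{p(p-1)}B^p+(p-1)!\,B=-B.
\]
This vanishes if and only if $\theta_e=0$, which proves (1). Part (2) is \eqref{eq:basis}, for a basis compatible with the $\pi_{e,i}$; such bases exist locally.

In (3) the $p$-curvature of $\sH_{\varphi_v(e)}$ vanishes, so $e$ is unitary. Let $Z(t)$ be the fundamental solution matrix of $H_e$ over $K_v[[t]]$ with $Z(0)=1$. That of $F^*H_e$ is $Z^\sigma(t^p)$, which is integral by (2). Hence $Z$ is integral.
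\end{proof}

\section{Companions}\label{sec:companions}
In this section we label the components by their Frobenius polynomials, and prove a criterion for finite monodromy. Fix a good place $w$, with residue field $k$ of characteristic $q$. Fix also an embedding $j:\Qb\to\overline K_w$ extending $K\to K_w$.

\subsection{Recollections}\label{ss:recollections}
A \emph{coefficient object} on a smooth curve over $k$ is a lisse Weil $\Qb_p$-sheaf for some $p\neq q$, or an overconvergent $F$-isocrystal with coefficients in $\overline K_w$. We only consider objects whose Frobenius eigenvalues are algebraic. Once $\Qb$ is embedded in the coefficient fields, two objects are called \emph{companions} if their Frobenius polynomials agree at all closed points. We use the following facts.
\begin{itemize}
\item The Frobenius polynomials determine an object up to semisimplification. An irreducible object has an irreducible companion for every embedding of $\Qb$ in one of the coefficient fields \cite[VII.6]{Lafforgue}, \cite{Abe}.
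\item Pure objects are geometrically semisimple \cite[3.4.1]{WeilII}, \cite{AbeCaro}.
\item The sheaves $R^nf_*\Qb_p$ on $S_k$ are tame. They have the same geometric monodromy groups and local monodromies as on $S_{\Qb}$ \cite[XIII]{SGA1}.
\item The connection $\sH$ gives an overconvergent $F$-isocrystal $\sH^\dagger$ on $S_k$ \cite[Th\'eor\`eme 5]{Berthelot}. It and all the $R^nf_*\Qb_p$ have the same Frobenius polynomials. These have rational coefficients, and their roots are Weil numbers of weight $n$ \cite{WeilII,KatzMessing}.
\item For an overconvergent connection with regular singularities and rational exponents, rigid and algebraic de Rham cohomology agree \cite{BC}. In particular, the geometric endomorphism algebra of $\sH^\dagger$ is $A\otimes\overline K_w$.
\end{itemize}

\subsection{The Galois set of components}
By Proposition \ref{prop:comparison}, the Frobenius of $k$ acts trivially on the center of the geometric endomorphism algebra, in each realization. So the $\bH_\lambda$ and the $\sH_e^\dagger$ are coefficient objects.

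Frobenius acts on the geometric endomorphism algebra of any one of them, a matrix algebra, by an inner automorphism. Each therefore has the form $\cV\otimes M$, with $\cV$ geometrically irreducible and $M$ constant. We write $\cV_\lambda$ and $\cV_e$ for the first factors; they are determined up to a constant twist of rank one.

\begin{proposition}\label{prop:omega}
There is a finite $\Gamma$-stable set $\Omega_w$ of functions from the closed points of $S_k$ to $\Qb[x]$ with the following properties.
\begin{enumerate}
\item For $p\neq q$ and $\iota:\Qb\to\Qb_p$, there is a bijection $\lambda_\iota:\Omega_w\to\Hom(L,\Qb_p)$ such that $\iota\circ a$ gives the Frobenius polynomials of $\bH_{\lambda_\iota(a)}$. If $g\in\Gal(\Qb_p/\Q_p)$ and $\gamma\in\Gamma$ satisfy $g\iota=\iota\gamma$, then $\lambda_\iota(\gamma a)=g\circ\lambda_\iota(a)$.
\item There is a bijection $c:\Omega_w\to\Sigma$ such that $j\circ a$ gives the Frobenius polynomials of $\sH^\dagger_{c(a)}$. It satisfies $\varphi_w(c(a))=c(\Fr_ja)$.
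\end{enumerate}
The objects attached to the elements of one $\Gamma$-orbit all have the same $r$ and $m$.
\end{proposition}
\begin{proof}
In any realization, two irreducible constituents lie in the same component if and only if they differ by a constant twist. This relation can be read from their Frobenius polynomials. Passing to companions matches the constituents of any two realizations, with their ranks and multiplicities, and so matches the components. Hence the set of Frobenius polynomial functions of the components, pulled back to $\Qb$, is independent of the realization and of the embedding. Call it $\Omega_w$. Replacing $\iota$ by $\iota\gamma$ shows that it is $\Gamma$-stable, and gives the last sentence.

The equivariance in (1) holds because $\bH_{g\circ\lambda}$ is the conjugate of $\bH_\lambda$ by $g$. That in (2) holds because the absolute Frobenius is a $\sigma$-semilinear isomorphism from each fiber of $\sH_e^\dagger$ to that of $\sH^\dagger_{\varphi_w(e)}$, and commutes with its own powers.
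\end{proof}

\subsection{A finiteness criterion}
\begin{lemma}\label{lem:unit-root}
If every component in the $\varphi_w$-orbit of $e$ is unitary, then $\End(\cV_e)$ is unit-root.
\end{lemma}
\begin{proof}
Compose $[k:\mathbb F_q]$ of the isomorphisms of Lemma \ref{lem:katz}(2). This gives a Frobenius structure which is an isomorphism on the lattice $H_e$. As $\Phi$ normalizes $A\otimes K_w$, it differs from the Frobenius structure of $\sH_e^\dagger$ by a unit of $eA\otimes K_w$. The two therefore induce the same Frobenius structure on the commutant of $eA$ in $\End(\sH_e^\dagger)$, which is $\End(\cV_e)$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $T\subset\Omega_w$ be a $\Gamma$-orbit such that all components in $c(T)$ are unitary. Then they all have finite monodromy.
\end{proposition}
\begin{proof}
The set $c(T)$ is $\varphi_w$-stable, so Lemma \ref{lem:unit-root} applies to its elements. Let $a\in T$, choose $\iota:\Qb\to\Qb_p$ with $p\neq q$, and put $\lambda=\lambda_\iota(a)$.

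Let $\iota(\alpha)$ be a Frobenius eigenvalue of $\End(\cV_\lambda)$ at a closed point. It is a ratio of Weil numbers of the same weight. So $\alpha$ has absolute value $1$ at every place not above $q$, including the infinite ones. For $\gamma\in\Gamma$, the number $j(\gamma\alpha)$ is a Frobenius eigenvalue of $\End(\cV_{c(\gamma a)})$, and hence a unit. By Kronecker's theorem $\alpha$ is a root of unity.

The sheaf $\End(\cV_\lambda)$ is defined over a finite extension of $\Q_p$, so these roots of unity have bounded order. By Chebotarev's theorem, the same bound holds for the eigenvalues of every element of its monodromy group. The Zariski closure of its geometric monodromy is thus a reductive group containing no non-trivial torus, and so is finite. The determinant of $\cV_\lambda$ has finite geometric monodromy \cite[1.3.4]{WeilII}. Hence so does $\bH_\lambda$.

By the choice of $S'$, the sheaf $\bH_\lambda$ is then geometrically trivial on $S'_k$. Its companion $\sH^\dagger_{c(a)}|_{S'_k}$ has constant semisimplification and is geometrically semisimple, so it is geometrically trivial as well. By the last fact in \S\ref{ss:recollections}, the connection $\sH_{c(a)}$ is trivial on $S'$.
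\end{proof}

\section{The reciprocity law}\label{sec:reciprocity}
In this section we prove Theorem \ref{thm:C}. We take the good place $w$ to lie over a prime $q$ which splits completely in $K$. Let $\ord$ be the valuation on $\Qb$ induced by $j$, with $\ord(q)=1$. Set $\Omega=\Omega_w$. Part (1) of the theorem is Proposition \ref{prop:finite}.

Fix $\iota:\Qb\to\Qb_p$, with $p\neq q$, inducing a good place $v$. Define the bijection $\beta_\iota$ by
\[
\iota\circ\lambda_{v,\beta_\iota(a)}=\lambda_\iota(a).
\]
Part (2a) follows from Propositions \ref{prop:comparison}(2) and \ref{prop:omega}(1). For the rest of the section fix $a\in\Omega$, and write
\[
e_0=c(a),\qquad e=\beta_\iota(a),\qquad\lambda=\lambda_\iota(a).
\]
Thus $\bH_\lambda$ is a companion of $\sH^\dagger_{e_0}$ at $w$, while $D_\iota(\bH_\lambda)=\sH_e^{\mathrm{an}}\otimes_\iota\Qb_p$ at $v$.

\subsection{Hecke characters}
Let $\Frob_w\in G_K$ be a geometric Frobenius at $w$.

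\begin{lemma}\label{lem:hecke}
Let $\eta:G_K\to\Qb_p^\times$ be a continuous character which is de Rham at all places above $p$, and unramified at $w$ and almost everywhere. Then $\eta(\Frob_w)\in\iota(\Qb)$, and
\[
\ord\big(\iota^{-1}\eta(\Frob_w)\big)=h(D_\iota(\eta)).
\]
\end{lemma}
\begin{proof}
By Tate's theorem $\eta$ is locally algebraic, and so comes from an algebraic Hecke character whose infinity type is given by its Hodge--Tate weights \cite[Chapter III]{Serre}. Hence there are an integer $N\geq1$ and a generator $\alpha$ of the ideal $w^N$ such that
\[
\eta(\Frob_w)^N=\prod_{\gamma\in\Gal(K/\Q)}\iota(\gamma\alpha)^{h(D_{\iota\gamma}(\eta))}.
\]
As $q$ splits completely, $\ord(\gamma\alpha)$ is $N$ for $\gamma=1$ and is $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2b)]
The invariants $r$ and $m$ agree by Propositions \ref{prop:comparison}(1) and \ref{prop:omega}. Apply Lemma \ref{lem:hecke} to the determinant of the stalk $\bH_{\lambda,s}$. It shows that $h(e)$ is the valuation of the determinant of Frobenius on the fiber of $\sH^\dagger_{e_0}$ at $s$. Since $K_w=\Q_q$, this valuation is $h(e_0)$ by \eqref{eq:basis}.
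\end{proof}

\subsection{Local monodromy}
For $x\in\overline S{}'\setminus S'$, let $\Delta_x\subset\Delta$ be its cyclic stabilizer. If the pullback of a flat bundle on $S$ extends to a flat bundle on $\overline S{}'$, then $\Delta_x$ acts on its fiber at $x$. This representation determines the local monodromy at the puncture below $x$.

\begin{proof}[Proof of Theorem \ref{thm:C}(2c)]
Suppose that $e_0$ is unitary.

\emph{Step 1. The isocrystal at $w$.} By Lemma \ref{lem:hodge} and the choice of $S'$, the connection $\sH_{e_0}$ extends to $\overline S{}'$ without singularities. By Dwork's transfer theorem it is trivial on the residue discs of the boundary. So $\sH_{e_0}^\dagger=\cV_{e_0}\otimes M$ and $\cV_{e_0}$ extend to $\Delta$-equivariant $F$-isocrystals on $\overline S{}'_k$ \cite[\S\S5.2, 6.4]{Kedlaya}.

Since $\varphi_w$ is the identity, $\End(\cV_{e_0})$ is unit-root on $S'_k$ by Lemma \ref{lem:unit-root}. Newton polygons rise under specialization and keep their endpoints, so it is also unit-root at each boundary point $x$. The eigenspaces of $\Delta_x$ on the fiber of $\sH^\dagger_{e_0}$ have the form $\cV_{e_0,x}^{\,\xi}\otimes M$, for characters $\xi:\Delta_x\to K^\times$. Hence the mean valuation of the Frobenius eigenvalues on a non-zero eigenspace is a number $\mu$ independent of $\xi$.

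\emph{Step 2. The $p$-adic sheaf.} The extended isocrystal has an $\iota$-adic companion on $\overline S{}'_k$. On $S'_k$ this companion agrees with $\bH_\lambda$ up to semisimplification. As $\bH_\lambda$ is geometrically semisimple, it has trivial local monodromy on $S'_{\bar k}$, and hence on $S'_{\Qb}$. By purity it extends to a lisse sheaf on $\overline S{}'$ and on its model over $\mathcal O_w$. On $\overline S{}'_k$ this extension is a companion of the extended isocrystal.

Let $g\in\Delta_x$ and $\nu\geq1$. The same reasoning applies to the form of $\overline S{}'$ over $\mathbb F_{q^\nu}$ obtained by twisting Frobenius by $g$, on which $x$ is a rational point. So $g\cdot\Frob_w^\nu$ has the same trace on the two fibers at $x$, via $\iota$ and $j$.

Let $W_\xi$ be the $\iota\xi$-eigenspace of $\Delta_x$ in $\bH_{\lambda,x}$. It is $G_K$-stable. Averaging the equality of traces against $\xi$ shows that $W_\xi$ has the same dimension and Frobenius eigenvalues as the $\xi$-eigenspace of the isocrystal. In particular
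\begin{equation}\label{eq:mean}
\ord\big(\iota^{-1}\det(\Frob_w\mid W_\xi)\big)=\mu\cdot\dim W_\xi.
\end{equation}

\emph{Step 3. The filtered connection at $v$.} The extension of $\bH_\lambda$ to $\overline S{}'$ is de Rham at every place above $p$, since its stalks on $S'$ are. Applying $D_\iota$ gives a $\Delta$-equivariant filtered flat bundle on the analytification of $\overline S{}'$. It extends the pullback of $\sH_e^{\mathrm{an}}\otimes_\iota\Qb_p$, and its fiber at $x$ is $\bigoplus_\xi D_\iota(W_\xi)$.

In particular, $\sH_e$ has a basis of horizontal sections on a small punctured $v$-adic disc about $x$. Its canonical extension has nilpotent residue at $x$. This residue must be zero, since the logarithm is not analytic on a punctured disc. The two extensions of $\sH_e$ are then both generated by horizontal sections near $x$, so they coincide. Their filtrations coincide too, being filtrations by subbundles which agree away from $x$.

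It follows that $\sH_e$ has finite local monodromy, and that the $\xi$-eigenspace of its fiber at $x$ is $D_\iota(W_\xi)$, after extending scalars. By Step 2, its local monodromies are those of $\sH_{e_0}$. Together with (2b), this shows that $e$ and $e_0$ have the same type.

Finally apply Lemma \ref{lem:hecke} to $\det W_\xi$. By \eqref{eq:mean}, every non-zero $D_\iota(W_\xi)$ has slope $\mu$. So their direct sum does too, and $e$ is balanced.
\end{proof}

\section{Finiteness of monodromy}\label{sec:finiteness}
We now deduce the results stated in \S\ref{sec:intro}.

\subsection{Unitary components}
\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:C}(2c) and \eqref{star}, the permutation $\beta_\iota\circ c^{-1}$ of $\Sigma$ takes each unitary component to a unitary component of the same type. Since $\Sigma$ is finite, it takes non-unitary components to non-unitary ones.

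Let $c(a)$ be a component of $\mathscr U$, and suppose it has infinite monodromy. By Theorem \ref{thm:C}(1), there is $b\in\Gamma a$ with $c(b)$ non-unitary. Let $G$ be the image of $\Gamma$ in the symmetric group of $\Omega$. The set $C=\{\gamma\in G:\gamma b=a\}$ satisfies $|C|/|G|=1/|\Gamma a|\geq1/|\Sigma|$. By Chebotarev's theorem, for a set of primes $p$ of density at least $1/|\Sigma|$ we may choose $\iota:\Qb\to\Qb_p$ with $\Fr_\iota\in C$. For almost all such $p$,
\[
\varphi_v(\beta_\iota(b))=\beta_\iota(a).
\]
Here $\beta_\iota(b)$ is non-unitary, and $\beta_\iota(a)$ is a component of $\mathscr U$. By Lemma \ref{lem:katz}(1), the $p$-curvature of $\mathscr U$ at $v$ is non-zero. This contradicts the assumption on density.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), apply Theorem \ref{thm:A} to each type. For (2), every subquotient of $\sH$ is a direct sum of copies of various $\sV_e$. So suppose that $\sV_e$ has vanishing $p$-curvature for almost all $p$. At a good place $v$ of degree one, $\varphi_v$ is the identity, so $e$ is unitary by Lemma \ref{lem:katz}(1). It is the only unitary component of its type, and Theorem \ref{thm:A} applies.
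\end{proof}

\subsection{Inert primes}
\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $L'=L_1\times\dots\times L_N$ be the product of the field factors of $L$ with the given values of $r$ and $m$. By hypothesis and Chebotarev's theorem, infinitely many primes are inert in every $L_i$. Choose a good place $w$ above such a prime $q$. Apply \S\ref{sec:companions} to $w$, and set $\Omega'=c^{-1}(\Sigma')\subset\Omega_w$.

We claim that $c$ takes the $\Gamma$-orbits in $\Omega'$ to the $\varphi_w$-orbits in $\Sigma'$. By Proposition \ref{prop:omega}(1), for $p\neq q$ and $\iota:\Qb\to\Qb_p$, the element $\Fr_\iota$ has the same number of fixed points on $\Omega'$ as on $\Hom(L',\Qb)$. By Chebotarev's theorem, the two $\Gamma$-sets have the same permutation character. So $\Omega'$ has $N$ orbits.

On the other hand, Proposition \ref{prop:comparison}(2) identifies $\Sigma'$ with $\Hom(L',K_w)$, and $\varphi_w$ with Frobenius. As $q$ is inert in each $L_i$, there are $N$ orbits of $\varphi_w$. Each lies in the image of a $\Gamma$-orbit, by Proposition \ref{prop:omega}(2). This proves the claim. By Proposition \ref{prop:finite}, a component in $\Sigma'$ therefore has finite monodromy as soon as its whole $\varphi_w$-orbit is unitary.

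In case (1), we may choose $w$ so that $H_e\otimes\mathcal O_w[[t]]$ has a horizontal basis. Repeated use of Lemma \ref{lem:katz}(3) shows that $\varphi_w^{-i}(e)$ is unitary for all $i\geq1$, as required.

In case (2), we may choose $w$ so that all unitary components in $\Sigma'$ have vanishing $p$-curvature at $w$. By Lemma \ref{lem:katz}(1), the set of these components is stable under $\varphi_w^{-1}$. It is thus a union of $\varphi_w$-orbits, and we conclude in the same way.
\end{proof}

\end{document}
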